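\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the lower bound on non-random fluctuations for sub-additive ergodic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{X_{m,n}\}$ be a weakly dependent sub-additive ergodic process with time constant $g$ and fluctuation exponent $\chi$. Auffinger, Damron and Hanson proved that the growth exponent $\gamma$ of $\E X_{0,n}-ng$ is at least $\chi$ when $\chi\neq1/2$, and at least $\chi-c(\beta)$ when $\Var X_{0,n}=O(n/(\log n)^\beta)$. Their proof passes through two central limit theorems for dependent triangular arrays. We give an elementary proof, based on applying H\"older's inequality to the defect in the sub-additive inequality. It also removes the loss $c(\beta)$ and weakens the variance hypothesis to $\Var X_{0,n}=o(n)$.
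\end{abstract}

\section{Introduction}

\subsection{Sub-additive processes}

Passage times, polymer free energies and the optimal values of many random combinatorial problems obey a law of large numbers because they are sub-additive. The common framework is an array $\{X_{m,n}:0\le m<n\}$ of integrable random variables with the following properties.
\begin{enumerate}
\item $X_{0,n}\le X_{0,m}+X_{m,n}$ whenever $0<m<n$.
\item The law of the array is invariant and ergodic under the shift $X_{m,n}\mapsto X_{m+1,n+1}$.
\item $\E X_{0,n}/n$ is bounded below.
\end{enumerate}
By Kingman's theorem \cite{Kingman}, $X_{0,n}/n$ converges almost surely and in $L^1$ to
\[
g=\inf_{n\ge1}\frac{\E X_{0,n}}{n}\ .
\]

\subsection{Earlier work on the convergence of the mean}

The error $X_{0,n}-ng$ is the sum of a random part $X_{0,n}-\E X_{0,n}$ and a non-random part $\E X_{0,n}-ng\ge0$. For a class of lattice models, Alexander \cite{Alexander} turned concentration estimates for the first into upper bounds for the second. In first-passage percolation, lower bounds for the non-random part are due to Kesten \cite{Kesten}, Auffinger, Damron and Hanson \cite{ADH}, Nakajima \cite{Nakajima} and Ha{\ss}ler \cite{Hassler}.

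Our subject is the general lower bound \cite[Theorem~2.3]{ADH}, which is also discussed in \cite[Section~3.5.1]{Fifty}. It says, roughly, that for a weakly dependent, non-diffusive process the non-random part is at least as large as the random part.

The proof in \cite{ADH} bounds $X_{0,mn}$ above by a sum of $m$ blocks of length $n$. To deduce a lower bound on $\Var X_{0,mn}$ from this one-sided comparison, it has to show that the lower tail of the sum carries a definite share of the variance. For that purpose it establishes two central limit theorems for triangular arrays, one under mixing and one under association. The super-diffusive case has a separate proof by the Paley--Zygmund inequality. A variant \cite[Theorem~2.4]{ADH} avoids limit theorems, but it omits the case $\chi=1/2$ and, for $\chi<1/2$, assumes a bound on higher moments of the block sums. We know of no other proof of the full theorem.

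\subsection{Aims of this paper}

There are three points.
\begin{enumerate}
\item \emph{The comparison is two-sided.} If the mean converges quickly, then $X_{0,mn}$ and the block sum are close in $L^2$ after centering. Nothing about the distribution of the sum is then needed beyond its variance, and one computation treats the sub-diffusive and super-diffusive cases together.
\item \emph{There is no loss at $\chi=1/2$.} The iteration in \cite{ADH} gives up a constant factor at each step, which costs a term $c(\beta)$ in the exponent. Our errors are summable, so this term disappears.
\item \emph{First-passage percolation needs no geodesic estimates.} For $\chi\le1/2$ it suffices that the blocks be nonnegatively correlated.
\end{enumerate}

Several ingredients are borrowed. The use of about $n^\epsilon$ blocks of length $n$, followed by a comparison of exponents, is from \cite{ADH}. Bounding $\E X_{0,n}-ng$ below by the mean of the sub-additivity defect is the starting point of \cite{Nakajima} and \cite{Hassler}. Dyadic recursions for standard deviations are standard in the study of the range of a random walk; see Le Gall \cite[Lemma~6.2]{LeGall} and \cite{AO,Capacity}. The covariance inequality used under mixing is Davydov's \cite{Davydov}. What we add is the interpolation of the defect, and the observation that this is enough to prove the whole theorem.

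\section{Main results}

\subsection{Dependence conditions and exponents}

The hypotheses are those of \cite{ADH}. To assumptions 1--3 we add:
\begin{itemize}
\item[4.] At least one of Conditions I and II below holds.
\end{itemize}
Write $Y^{(n)}_i=X_{in,(i+1)n}$, $i\ge0$, for the blocks of length $n$, and let
\[
\alpha_n(x)=\sup|\Pro(A\cap B)-\Pro(A)\Pro(B)|\ ,
\]
the supremum being over $k\ge0$, $A\in\sigma(Y^{(n)}_i:i<k)$ and $B\in\sigma(Y^{(n)}_i:i\ge k+x)$.

\medskip\noindent
{\bf Condition I} (mixing). With positive constants that do not depend on $n$:
\begin{enumerate}
\item[(a)] $\Var\sum_{i\in\mathcal B}Y^{(n)}_i\le C_1\,\#\mathcal B\,\Var X_{0,n}$ for every finite index set $\mathcal B$;
\item[(b)] $\Var\sum_{i<m}Y^{(n)}_i\ge C_2\,m\Var X_{0,n}$ for every $m\ge1$;
\item[(c)] $\alpha_n(x)\le C(\kappa)x^{-\kappa}$ for every $\kappa>0$ and $x\ge1$.
\end{enumerate}

\noindent
{\bf Condition II} (association). Any two coordinatewise nondecreasing functions of the array have nonnegative covariance, when it is defined. Moreover, for a real sequence $(u(r))_{r\ge0}$ tending to $0$,
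\[
\sum_{j:|i-j|\ge r}\Cov(Y^{(n)}_i,Y^{(n)}_j)\le u(r)\Var X_{0,n}\qquad\text{for all } i,r\ge0,\ n\ge1\ .
\]

\begin{df}
We denote by $\underline\gamma,\overline\gamma$ and by $\underline\chi_p,\overline\chi_p$ the lower and upper limits, as $n\to\infty$, of
\[
\frac{\log(\E X_{0,n}-ng)}{\log n}\qquad\text{and}\qquad\frac{\log\|X_{0,n}-\E X_{0,n}\|_p}{\log n}
\]
respectively, with $\log0=-\infty$. Both $\underline\chi_p$ and $\overline\chi_p$ are nondecreasing in $p$.
\end{df}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\{X_{m,n}\}$ satisfy 1--4, and let $\delta>0$ be such that $X_{0,n}\in L^{2+\delta}$ for every $n$.
\begin{enumerate}
\item Suppose $\chi:=\underline\chi_2=\overline\chi_{2+\delta}<\infty$.
\begin{enumerate}
\item If $\chi\ne1/2$, then $\underline\gamma\ge\chi$.
\item If $\Var X_{0,n}=o(n)$, then $\overline\gamma\ge\chi$.
\end{enumerate}
\item Suppose $\chi:=\overline\chi_2=\overline\chi_{2+\delta}<1/2$. Then $\overline\gamma\ge\chi$.
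\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{ADH}. Items 1(a) and 2 are unchanged. In place of 1(b), that theorem assumes $\Var X_{0,n}=O(n/(\log n)^\beta)$ for some $\beta>0$ and concludes
\[
\overline\gamma\ge\chi-\tfrac12(\Lambda^{1/\beta}-1)\ ,
\]
where $\Lambda=2/C_2$ under Condition I and $\Lambda=2$ under Condition II. There is nothing to prove if $\chi=-\infty$. Otherwise some $X_{0,n}$ has positive variance, so I(b) with $m=1$ forces $C_2\le1$. Thus $\Lambda\ge2$ under either condition, and 1(b) is the stronger statement.
\end{remark}

\begin{remark}
In 1(b), $o(n)$ cannot be replaced by $O(n)$. As noted in \cite{ADH}, sums of non-degenerate i.i.d.\ variables in $L^{2+\delta}$ have $\chi=1/2$ and $\overline\gamma=-\infty$.
\end{remark}

\section{An example: first-passage percolation}

Give the edges of $\mathbb Z^d$, $d\ge2$, i.i.d.\ nonnegative weights $t_e$, and let $T(y,z)$ be the infimum of the total weights of lattice paths from $y$ to $z$. For fixed nonzero $x\in\mathbb Z^d$ and integrable weights, $X_{m,n}=T(mx,nx)$ satisfies 1--3. Let $p_c(d)$ be the critical probability of bond percolation.

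\begin{cor}\label{cor:fpp}
Suppose $\Pro(t_e=0)<p_c(d)$ and $\E t_e^2(\log t_e)_+<\infty$. If $\chi:=\underline\chi_2=\overline\chi_{2+\delta}$ for some $\delta>0$, then $\overline\gamma\ge\chi$. If in addition $\chi<1/2$, then $\underline\gamma\ge\chi$.
\end{cor}

The case $\chi<1/2$ is in \cite{ADH}; for $\chi=1/2$ the bound obtained there is $\overline\gamma\ge0$. We prove the corollary in Section~\ref{sec:fpp}. For further models, see \cite[Section~3]{ADH}.

\section{Outline of the proof}

Suppose that $\gamma<\chi$, and let $m$ be a small power of $n$.

\medskip\noindent
{\bf Step 1.} The defect $\sum_{i<m}Y^{(n)}_i-X_{0,mn}$ is nonnegative, so its $L^1$ norm is its mean, which is smaller than $n^\chi$ by a power of $n$. Its centered $L^{2+\delta}$ norm is not much larger than $n^\chi$. By H\"older's inequality, its standard deviation is at most $n^\chi$.

\medskip\noindent
{\bf Step 2.} Hence the standard deviation of $X_{0,mn}$ is about that of the block sum, namely $m^{1/2}n^\chi$. It is also about $(mn)^\chi$, so $\chi=1/2$.

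\medskip\noindent
{\bf Step 3.} If $\chi=1/2$, we compare $m$ blocks with $2m$ blocks. This shows that $\Var X_{0,N}/N$ can decrease only by a negative power of $N$ when $N$ is doubled. If it tends to zero, it must then do so at a polynomial rate along powers of $2$, contrary to $\chi=1/2$.

\section{Proofs}\label{sec:proofs}

Throughout, $p=2+\delta$, $Z'=Z-\E Z$, and
\[
a_n=\E X_{0,n}-ng\ge0,\qquad \sigma_n=\|X_{0,n}'\|_2,\qquad M_n=\|X_{0,n}'\|_p,\qquad s_n(m)=\Big(\Var\sum_{i<m}Y^{(n)}_i\Big)^{1/2}.
\]

\subsection{The defect}

The first lemma does not use assumption 4.

\begin{lem}\label{lem:defect}
Suppose $\chi:=\overline\chi_p$ is finite, and let $\eta>0$. There is $\epsilon\in(0,1)$ such that every sufficiently large $n$ with $a_n\le n^{\chi-\eta}$ satisfies
\begin{equation}\label{eq:compare}
|\sigma_{mn}-s_n(m)|\le n^{\chi}\qquad\text{for all }1\le m\le n^\epsilon\ .
\end{equation}
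\end{lem}

\begin{proof}
Let $D=\sum_{i<m}Y^{(n)}_i-X_{0,mn}$. By sub-additivity $D\ge0$, and by stationarity $\E D=ma_n-a_{mn}\le ma_n$. Therefore
\[
\|D'\|_1\le2\,\E D\le2mn^{\chi-\eta}\ .
\]
The triangle inequality and the definition of $\overline\chi_p$ give, uniformly in $m\le n$,
\[
\|D'\|_p\le mM_n+M_{mn}\le m^{1+|\chi|}\,n^{\chi+o(1)}\ .
\]
Define $\theta\in(0,1)$ by $\frac12=\theta+\frac{1-\theta}{p}$. By the triangle inequality in $L^2$ and H\"older's inequality,
\[
|\sigma_{mn}-s_n(m)|\le\|D'\|_2\le\|D'\|_1^{\theta}\,\|D'\|_p^{1-\theta}\le m^{1+|\chi|}\,n^{\chi-\theta\eta+o(1)}\ .
\]
Any $\epsilon\in(0,1)$ with $\epsilon(1+|\chi|)<\theta\eta$ now works.
\end{proof}

\subsection{The variance of a block sum}

Assumption 4 enters only through the next lemma. Its second inequality is needed only for item 1(b).

\begin{lem}\label{lem:blocks}
There is $K>0$ such that for all $m,n\ge1$,
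\begin{gather}
K^{-1}\sqrt m\,\sigma_n\le s_n(m)\le K\sqrt m\,\sigma_n\ ,\label{eq:sqrt}\\
\sqrt2\,s_n(m)\le s_n(2m)+KM_n\ .\label{eq:double}
\end{gather}
\end{lem}

\begin{proof}
Put $c_n(r)=\Cov(Y^{(n)}_0,Y^{(n)}_r)$. By stationarity,
\begin{equation}\label{eq:expand}
s_n(m)^2=\sum_{0\le i,j<m}c_n(|i-j|),\qquad s_n(2m)^2=2s_n(m)^2+2\sum_{0\le i<m\le j<2m}c_n(j-i)\ .
\end{equation}
Under Condition II every $c_n(r)$ is nonnegative, which gives \eqref{eq:double} and $s_n(m)^2\ge m\sigma_n^2$. The covariance bound with $r=0$ gives $s_n(m)^2\le u(0)m\sigma_n^2$.

Under Condition I, \eqref{eq:sqrt} is immediate from (a) and (b). Davydov's inequality (stated and proved in Appendix~\ref{app:cov}) and (c) with $\kappa=3p/(p-2)$ give
\[
|c_n(r)|\le\tfrac{4p}{p-2}\,\alpha_n(r-1)^{1-2/p}M_n^2\le Cr^{-3}M_n^2\qquad(r\ge1)\ ,
\]
with $C$ independent of $n$ and $r$; for $r=1$ we use $\alpha_n(0)\le1$. In the last sum of \eqref{eq:expand}, at most $r$ pairs have $j-i=r$. Hence $2s_n(m)^2\le s_n(2m)^2+2CM_n^2\sum_{r\ge1}r^{-2}$, and \eqref{eq:double} follows on taking square roots.
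\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All conclusions are trivial if $\chi=-\infty$, so let $\chi$ be finite. In item 1, the inequalities $\underline\chi_2\le\overline\chi_2\le\overline\chi_p$ show that $\sigma_n=n^{\chi+o(1)}$.

\subsubsection{The case $\chi\ne1/2$: items 1(a) and 2}

Suppose the conclusion fails. Then there are $\eta>0$ and an infinite set of integers $n$ along which
\[
a_n\le n^{\chi-\eta}\qquad\text{and}\qquad\sigma_n=n^{\chi+o(1)}\ .
\]
Indeed, in item 1(a) the first relation holds along a subsequence and the second along all integers, and in item 2 the roles are reversed.

Take $\epsilon$ from Lemma~\ref{lem:defect}, put $m=\lfloor n^\epsilon\rfloor$, and let $n\to\infty$ in this set. By \eqref{eq:sqrt}, $s_n(m)=n^{\chi+\epsilon/2+o(1)}$. By \eqref{eq:compare}, the same is true of $\sigma_{mn}$. Consequently
\begin{equation}\label{eq:limit}
\frac{\log\sigma_{mn}}{\log(mn)}\longrightarrow\frac{\chi+\epsilon/2}{1+\epsilon}=\chi+\frac{\epsilon}{1+\epsilon}\Big(\frac12-\chi\Big)\ .
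\end{equation}
If $\chi<1/2$, this contradicts $\overline\chi_2=\chi$. If $\chi>1/2$, which occurs only in item 1(a), it contradicts $\underline\chi_2=\chi$.

\subsubsection{The case $\chi=1/2$: item 1(b)}

The hypothesis $\sigma_n^2=o(n)$ implies $\chi\le1/2$, and 1(a) covers $\chi<1/2$. So let $\chi=1/2$ and suppose $\overline\gamma<1/2$. Then for some $\epsilon\in(0,1)$, \eqref{eq:compare} holds for all large $n$.

Factor $N=2^j$ as $N=mn$ with $m=2^{\lfloor\epsilon j/2\rfloor}$, so that $n=N^{1-\epsilon/2+o(1)}$. Since $\epsilon<1$, we have $2m\le n^\epsilon$ for large $j$. Apply \eqref{eq:compare} with $m$ blocks, then \eqref{eq:double}, then \eqref{eq:compare} with $2m$ blocks:
\[
\sqrt2\,\sigma_N\le\sqrt2\,s_n(m)+\sqrt{2n}\le s_n(2m)+KM_n+\sqrt{2n}\le\sigma_{2N}+KM_n+3\sqrt n\ .
\]
Here $KM_n+3\sqrt n\le n^{1/2+o(1)}=N^{1/2-\epsilon/4+o(1)}$. Dividing by $\sqrt{2N}$, we find that $w_j=2^{-j/2}\sigma_{2^j}$ satisfies
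\[
w_j\le w_{j+1}+2^{-\epsilon j/5}\qquad\text{for all large }j\ .
\]
By hypothesis $w_j\to0$, so for large $j$,
\[
w_j\le\sum_{i\ge j}2^{-\epsilon i/5}=O(2^{-\epsilon j/5})\ .
\]
Thus $\underline\chi_2\le1/2-\epsilon/5$, a contradiction. \qed

\begin{remark}\label{rem:onesided}
Each contradiction in \eqref{eq:limit} needs only a one-sided bound. Thus the case $\chi<1/2$ uses only the lower bound in \eqref{eq:sqrt}, the case $\chi>1/2$ only the upper bound, and the case $\chi=1/2$ only \eqref{eq:double}. In particular, \cite[Theorem~2.4]{ADH} holds without its hypothesis (M2)(b) on higher moments of block sums. Also, when $\chi\le1/2$, assumption 4 may be replaced by the requirement that $c_n(r)\ge0$ for all $n$ and $r$.
\end{remark}

\section{Return to first-passage percolation}\label{sec:fpp}

\begin{proof}[Proof of Corollary~\ref{cor:fpp}]
Under the stated assumptions on the weights, Damron, Hanson and Sosoe \cite[Theorem~1.1]{DHS} proved that $\Var T(0,nx)=O(n/\log n)$. Hence $\chi\le1/2$. In particular $M_n<\infty$ for all large $n$, and only large $n$ are used in the proof of Theorem~\ref{thm:main}. Passage times are nondecreasing functions of the independent weights, so Harris' inequality gives $c_n(r)\ge0$. By Remark~\ref{rem:onesided}, items 1(a) and 1(b) apply.
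\end{proof}

\appendix
\section{The covariance inequality}\label{app:cov}

The following inequality is due to Davydov \cite{Davydov}, with a different constant. The proof by Hoeffding's identity follows Rio \cite{Rio}.

\begin{lem}
Let $p>2$ and $\|U\|_p,\|V\|_p\le M$. If $|\Pro(A\cap B)-\Pro(A)\Pro(B)|\le\alpha$ for all $A\in\sigma(U)$ and $B\in\sigma(V)$, then
\[
|\Cov(U,V)|\le\frac{4p}{p-2}\,\alpha^{1-2/p}M^2\ .
\]
\end{lem}

\begin{proof}
Writing $U=\int_{\mathbb R}(\mathbf 1_{\{U>x\}}-\mathbf 1_{\{x<0\}})\,dx$, and likewise for $V$, we get from Fubini's theorem
\[
\Cov(U,V)=\iint_{\mathbb R^2}\Cov(\mathbf 1_{\{U>x\}},\mathbf 1_{\{V>y\}})\,dx\,dy\ .
\]
For any events, $|\Cov(\mathbf 1_A,\mathbf 1_B)|\le\min\{\Pro(A),\Pro(A^c),\Pro(B),\Pro(B^c)\}$. By this and Markov's inequality, the integrand is at most $\min\{\alpha,(M/t)^p\}$ in absolute value, where $t=\max\{|x|,|y|\}$. Therefore
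\[
|\Cov(U,V)|\le\int_0^\infty8t\min\{\alpha,(M/t)^p\}\,dt=\frac{4p}{p-2}\,\alpha^{1-2/p}M^2\ .\qedhere
\]
\end{proof}

\end{document}
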